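\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Difference sets and the primes, without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruzsa and Sanders proved that a subset of $\{1,\dots,N\}$ with no
difference of the form $p-1$, $p$ prime, has
$O(N\exp(-c\sqrt[4]{\log N}))$ elements. We give a short proof from
the same classical facts about the primes. It uses no density
increment, and it replaces the fourth root by a square root.
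\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thm.main}
There is an absolute constant $c>0$ such that if
$A \subset \{1,\dots,N\}$ and $A-A$ contains no number $p-1$ with $p$
prime, then
\begin{equation*}
|A| = O(N\exp(-c\sqrt{\log N})).
\end{equation*}
\end{theorem}

S\'ark\"ozy \cite{Sar} showed that such a set has density at most
$(\log\log N)^{-2+o(1)}$, and Lucier \cite{Luc} replaced the $2$ by a
slowly growing function of $N$. Ruzsa and Sanders \cite{RS} then
obtained
\begin{equation*}
|A| = O(N\exp(-c\sqrt[4]{\log N})),
\end{equation*}
and Wang \cite{Wan} improved their fourth root to a cube root, using
estimates from the proof of Linnik's theorem. These four arguments all
proceed by density increment, and Theorem \ref{thm.main} contains
their bounds.

A stronger result is known. Green \cite{Gre} proved that
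\begin{equation*}
|A| = O(N^{1-c})
\end{equation*}
by constructing a trigonometric polynomial with frequencies $p-1$
whose real part is almost non-negative. His proof is long, and it
depends on log-free zero-density estimates and on the repulsion of
zeros by an exceptional zero. He reports that it shortens considerably
under the Generalized Riemann Hypothesis, and Gu and Nguy\^en
\cite{GN} have given another proof under that hypothesis. In both
\cite{Gre} and \cite{GN} the von Mangoldt function is replaced by an
approximant, after which a product of three truncated arithmetic
series has to be analysed.

We also construct a trigonometric polynomial, but we need neither the
approximant nor the analysis of that product. The only substantial
results we quote are the two textbook theorems on which \cite{RS}
rests: Page's form of the prime number theorem for progressions, and
Vinogradov's bound for exponential sums over primes.

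Ruzsa and Sanders ask whether the Generalized Riemann Hypothesis
yields a power saving. Green's theorem settles this, and we remark at
the end that our argument gives a short answer as well.

\section{An outline of the argument}

It is enough to find a polynomial
$F(\theta)=\sum_{p \leq N}a_p\exp(2\pi i(p-1)\theta)$ with $F(0)$ close
to $1$ and $\Re F \geq -\epsilon$ everywhere, for then
$|A|=O(\epsilon N)$. This criterion goes back to Kamae and Mend\`es
France \cite{KMF} and to Ruzsa. We use it as in
\cite[Proposition 2.1]{Gre}, and include the deduction in
\S\ref{sec.proof}. Our coefficient $a_p$ is a product of three
factors.

The first is $\log p$ divided by the bias $1-\chi(p)p^{\beta-1}$ which
an exceptional zero would cause. With this weight the primes behave as
if there were no such zero. The second is Fej\'er's weight. Both are
introduced in \S\ref{sec.pnt}, and the resulting exponential sums are
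estimated by partial summation in \S\S\ref{sec.major} \&
\ref{sec.minor}. Ruzsa and Sanders mention in \cite[\S2]{RS}, without
details, that a weighting of the primes could merge their exceptional
and unexceptional cases. The use of two scales in \S\ref{sec.pnt} is
also theirs.

The third factor, built in \S\ref{sec.weight}, is a periodic function
which makes the arithmetic factor on each major arc either
non-negative or small. Modulo an odd prime $\ell$, the shifted primes
essentially avoid the class $-1$. If we also delete the class $1$, and
triple the weight of the class $0$, then we get a distribution with
non-negative Fourier transform. This is a slight variant of the local
model in \cite[\S3.1]{Gre}, where Fej\'er's weight also appears. We
write the local weight as $1+h_\ell$, expand $\prod_\ell(1+h_\ell)$,
and keep the terms of small period. The point is that $h_\ell$ has mean
zero \emph{with respect to the shifted primes}, so the truncation
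causes no error at all at rationals of small denominator. The closest
precedent we know for this step is the work of Fan, Lott, Magyar,
Matolcsi and Ruzsa \cite{FLMMR} on cubes, in which a product of local
weights of mean one is truncated in a similar way.

\section{Notation}\label{sec.notation}

The letters $p$ and $\ell$ denote primes, implied constants are
absolute, and $N$ is assumed large, as it may be. We write
$e(\theta):=\exp(2\pi i\theta)$ and $e_s(n):=e(sn)$. Denominators of
rationals are taken in lowest terms.

If $f:\Z \rightarrow \C$ has period $m$ then we put
\begin{equation*}
\E f:=\frac{1}{\phi(m)}\sum_{\substack{b \bmod m\\ (b,m)=1}}f(b-1).
\end{equation*}
This does not depend on which period is used, since reduction
$(\Z/mk\Z)^\times \rightarrow (\Z/m\Z)^\times$ is a surjective
homomorphism. By the Chinese remainder theorem,
\begin{equation}\label{eqn.crt}
\E(f_1f_2)=(\E f_1)(\E f_2) \quad \textrm{if $f_1$ and $f_2$ have
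coprime periods.}
\end{equation}

For a smooth function $U$ on $[2,N]$ we put
$\|U\|:=\sup|U|+\int_2^N|U'|$, and note that
$\|U_1U_2\| \leq \|U_1\|\|U_2\|$. Partial summation says that if
$\sum_{p \leq x}u_p=\int_2^x\rho(y)\,dy+O(\Delta)$ for all
$x \in [2,N]$, then
\begin{equation}\label{eqn.abel}
\sum_{p \leq N}u_pU(p)=\int_2^NU(y)\rho(y)\,dy+O(\Delta\|U\|).
\end{equation}

\section{Weighted primes in arithmetic progressions}\label{sec.pnt}

Let $\vartheta(x;m,b)$ be the sum of $\log p$ over the primes
$p \leq x$ with $p \equiv b \pmod m$. We quote Page's theorem in the
following form.

\begin{theorem}\emph{(\cite[Chapters 14 and 20]{Dav})}\label{thm.page}
There is an absolute constant $c_0>0$ such that, with
$T:=\exp(c_0\sqrt{\log N})$, we have
\begin{equation*}
\vartheta(x;m,b)=\frac{x}{\phi(m)}
-1_{d \mid m}\frac{\chi(b)x^{\beta}}{\phi(m)\beta}+O(N/T)
\end{equation*}
whenever $2 \leq x \leq N$, $m \leq T$ and $(b,m)=1$. Here either the
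second term is always absent, or $\chi$ is a real character of modulus
$d$ and $\beta \in [1/2,1)$ satisfies $1-\beta \gg 1/d$, with $\chi$,
$d$ and $\beta$ depending only on $N$.
\end{theorem}

This can also be read off from
\cite[Corollaries 11.10, 11.12 and 11.17]{MV}. Among the primitive
characters of modulus at most $T$, no more than one has a real zero
exceeding $1-c_1/\log T$, for a small absolute $c_1>0$. The term from
any other real zero, and the contribution of proper prime powers, are
$O(N/T)$ once $c_0$ is small.

We now fix our main parameter $R$. If $\chi$ is present and
$d \leq T^{1/40}$, put $R:=T^{1/40}$. Otherwise put $R:=T^{1/1600}$.
The second term then never occurs for $m \leq R^{40}$, and we redefine
$d:=1$, $\chi:=0$ and $\beta:=1/2$. In both cases
\begin{equation}\label{eqn.R}
d \leq R, \qquad 1-\beta \gg 1/R \qquad \textrm{and} \qquad
\log^4N \leq R \leq N^{1/40},
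\end{equation}
and, writing $\rho_b(y):=1-\chi(b)y^{\beta-1}$, we have
\begin{equation}\label{eqn.pnt}
\vartheta(x;m,b)=\frac{1}{\phi(m)}\int_2^x\rho_b(y)\,dy+O(NR^{-40})
\end{equation}
whenever $2 \leq x \leq N$, $d \mid m$, $m \leq R^{40}$ and $(b,m)=1$.
The two cases will not be distinguished again.

For every integer $b$ the function $\rho_b$ depends only on $b$ modulo
$d$. On $[2,N]$ it is monotonic and at least $1-2^{\beta-1} \gg 1/R$,
so
\begin{equation}\label{eqn.rho}
\|1/\rho_b\| \ll R.
\end{equation}
Let $V(y):=2(N-y)/N^2$ be Fej\'er's weight. Its transform
$J(\kappa):=\int_0^NV(y)e(\kappa y)\,dy$ satisfies
\begin{equation}\label{eqn.fejer}
|J(\kappa)| \leq J(0)=1 \qquad \textrm{and} \qquad
\Re J(\kappa)=\left(\frac{\sin \pi\kappa N}{\pi\kappa N}\right)^2 \geq 0.
\end{equation}
For $f:\Z \rightarrow \C$ and real $\theta$ we shall study
\begin{equation*}
S(f,\theta):=\sum_{p \leq N}\frac{\log p}{\rho_p(p)}\,
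V(p-1)f(p-1)e((p-1)\theta).
\end{equation*}

\section{The major arcs}\label{sec.major}

Put $Q:=R^{16}$. We call $\theta$ \emph{major} if $\theta=s+\kappa$,
where $s$ is a rational of denominator at most $Q$ and
$|\kappa| \leq Q/N$. Otherwise we call it \emph{minor}.

\begin{proposition}[Major arcs estimate]\label{prop.major}
Suppose that $f$ has period $r \leq R$ and $|f| \leq 1$, and that
$\theta=s+\kappa$ as above. Then
\begin{equation*}
S(f,\theta)=J(\kappa)\E(fe_s)+O(R^{-3}).
\end{equation*}
\end{proposition}

\begin{proof}
Let $q$ be the denominator of $s$ and put $m:=drq \leq R^{18}$. A prime
$p \equiv b \pmod m$ contributes $f(b-1)e_s(b-1)U_b(p)\log p$ to
$S(f,\theta)$, where
\begin{equation*}
U_b(y):=V(y-1)e(\kappa(y-1))/\rho_b(y).
\end{equation*}
By (\ref{eqn.rho}) we have $\|U_b\| \ll QR/N=R^{17}/N$. So if
$(b,m)=1$ then (\ref{eqn.abel}) and (\ref{eqn.pnt}) give
\begin{align*}
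\sum_{\substack{p \leq N\\ p \equiv b \bmod m}}U_b(p)\log p
&=\frac{1}{\phi(m)}\int_1^{N-1}V(y)e(\kappa y)\,dy+O(R^{-23})\\
&=\frac{J(\kappa)}{\phi(m)}+O(R^{-23}).
\end{align*}
Multiplying by $f(b-1)e_s(b-1)$ and summing over the reduced classes,
of which there are at most $R^{18}$, we get
$J(\kappa)\E(fe_s)+O(R^{-5})$. The remaining primes divide $m$ and
contribute $O(RN^{-1}\log m)=O(R^{-3})$.
\end{proof}

\section{The minor arcs}\label{sec.minor}

Our second quotation is Vinogradov's bound. We have dropped the proper
prime powers from its usual statement, since the term $x^{4/5}$ absorbs
them.

\begin{theorem}\emph{(\cite[Chapter 25]{Dav})}\label{thm.vinogradov}
If $x \geq 2$, $(a,q)=1$ and $|\alpha-a/q| \leq q^{-2}$, then
\begin{equation*}
\sum_{p \leq x}e(p\alpha)\log p \ll
\left(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2}\right)\log^4x.
\end{equation*}
\end{theorem}

\begin{proposition}[Minor arcs estimate]\label{prop.minor}
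Suppose that $f$ has period $r \leq R$ and $|f| \leq 1$, and that
$\theta$ is minor. Then $S(f,\theta)=O(R^{-3})$.
\end{proposition}

\begin{proof}
Put $m:=dr \leq R^2$. For each integer $j$, Dirichlet's theorem
provides a reduced fraction $a/q$ with $q \leq N/Q$ and
$|\theta+j/m-a/q| \leq Q/(qN)$. As $\theta$ is minor, the denominator
of $a/q-j/m$ exceeds $Q$, and so $q>Q/m \geq R^{14}$. Theorem
\ref{thm.vinogradov} and (\ref{eqn.R}) now give, for $2 \leq x \leq N$,
\begin{equation*}
\sum_{p \leq x}e(p(\theta+j/m))\log p \ll NR^{-7}\log^4N \leq NR^{-6}.
\end{equation*}
Multiplying by $e(-jb/m)$ and averaging over $j$ modulo $m$, we find
that
\begin{equation*}
\sum_{\substack{p \leq x\\ p \equiv b \bmod m}}e(p\theta)\log p
\ll NR^{-6}
\end{equation*}
for every $b$. Apply (\ref{eqn.abel}) with $\rho=0$ and
$U(y)=V(y-1)/\rho_b(y)$, for which $\|U\| \ll R/N$. It follows that
each of the $m \leq R^2$ classes contributes $O(R^{-5})$ to
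$S(f,\theta)$.
\end{proof}

\section{The positivity lemma}\label{sec.weight}

The next lemma is the heart of the proof.

\begin{lemma}[Positivity lemma]\label{lem.weight}
There are real functions $h_r$ on $\Z$, with $h_r$ of period $r$ and
$|h_r| \leq r$, such that $g:=\sum_{r \leq R}h_r$ has the following
properties: $\E g=1$, and for every rational $s$ the number $\E(ge_s)$
is either real and non-negative, or $O(R^{-1/2})$.
\end{lemma}

\begin{proof}
Put $w_2:=1$, and for odd primes $\ell$ put
\begin{equation*}
w_\ell(n):=\left(1-\frac{1}{\ell}\right)
\left(1+2\cdot 1_{\ell \mid n}-1_{\ell \mid n-1}\right).
\end{equation*}
If $\ell$ is odd and $\ell t \in \Z$ then
\begin{equation}\label{eqn.local}
\begin{split}
\E(w_\ell e_t)
&=\frac{1}{\ell}\sum_{n \bmod \ell}
\left(1+2\cdot 1_{\ell \mid n}-1_{\ell \mid n-1}-1_{\ell \mid n+1}\right)e(tn)\\
&=1_{t \in \Z}+\frac{2-2\cos 2\pi t}{\ell}.
\end{split}
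\end{equation}
In particular $\E w_\ell=1$, which is also true for $\ell=2$. Moreover,
for any prime $\ell$ and any $t$ of denominator $\ell^j$ with
$j \geq 1$, we have
\begin{equation}\label{eqn.localbounds}
0 \leq \E(w_\ell e_t) \leq 4/\ell \qquad \textrm{and} \qquad
|\E e_t| \leq 2/\ell.
\end{equation}
Indeed, if $j=1$ and $\ell$ is odd then this follows from
(\ref{eqn.local}) and $\E e_t=-e(-t)/(\ell-1)$. If $\ell^j=2$ then both
means equal $1$. If $j \geq 2$ then both vanish, since the change of
variable $n \mapsto n+\ell$ multiplies each of them by
$e(\ell t) \neq 1$.

Now let $h_r:=\prod_{\ell \mid r}(w_\ell-1)$ if $r$ is square-free, so
that $h_1=1$, and let $h_r:=0$ otherwise. Since
$|w_\ell-1| \leq 2 \leq \ell$ we have $|h_r| \leq r$.

Given $s$, let $k$ be the product of the distinct primes dividing its
denominator, and write $s \equiv \sum_{\ell \mid k}t_\ell \pmod 1$,
where the denominator of $t_\ell$ is a positive power of $\ell$. Since
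$\E h_\ell=0$ for every prime $\ell$, it follows from (\ref{eqn.crt})
that $\E(h_re_s)=0$ unless $r \mid k$, and that
\begin{equation*}
\E(ge_s)=\sum_{\substack{r \mid k\\ r \leq R}}\
\prod_{\ell \mid r}\E(h_\ell e_{t_\ell})
\prod_{\ell \mid k/r}\E e_{t_\ell}.
\end{equation*}
If $k \leq R$ then every divisor of $k$ occurs, so the sum equals
$\prod_{\ell \mid k}\E(w_\ell e_{t_\ell})$. This is non-negative, and
is $1$ when $s=0$. If $k>R$ then (\ref{eqn.localbounds}) gives
\begin{equation*}
|\E(ge_s)| \leq \prod_{\ell \mid k}
\left(|\E(h_\ell e_{t_\ell})|+|\E e_{t_\ell}|\right)
\leq \prod_{\ell \mid k}\frac{8}{\ell} \ll k^{-1/2} \leq R^{-1/2},
\end{equation*}
because $8/\ell \leq \ell^{-1/2}$ as soon as $\ell \geq 64$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $g$ from Lemma \ref{lem.weight} and put
\begin{equation*}
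F(\theta):=S(g,\theta)=\sum_{r \leq R}r\,S(h_r/r,\theta).
\end{equation*}
If $\theta$ is minor then $F(\theta)=O(R^{-1})$ by Proposition
\ref{prop.minor}. If $\theta=s+\kappa$ is major then Proposition
\ref{prop.major} gives
\begin{equation*}
F(\theta)=J(\kappa)\E(ge_s)+O(R^{-1}).
\end{equation*}
By (\ref{eqn.fejer}) and Lemma \ref{lem.weight}, the main term here
either has non-negative real part or is $O(R^{-1/2})$, and it equals
$1$ when $s=\kappa=0$. Hence there is an absolute $C>0$ such that
\begin{equation*}
F(0) \geq 1/2 \qquad \textrm{and} \qquad
\Re F(\theta) \geq -CR^{-1/2} \quad \textrm{for all }\theta.
\end{equation*}

If $a,a' \in A$ and $p \leq N$ then $a-a'+p-1$ is non-zero by
hypothesis and less than $2N$ in absolute value, so it is not a
multiple of $2N$. Therefore, by orthogonality,
\begin{equation*}
0=\frac{1}{2N}\sum_{j=0}^{2N-1}
\bigg|\sum_{a \in A}e\Big(\frac{aj}{2N}\Big)\bigg|^2
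\Re F\Big(\frac{j}{2N}\Big)
\geq \frac{|A|^2}{4N}-CR^{-1/2}|A|,
\end{equation*}
where we have separated the term $j=0$ and used Parseval's identity
for the rest. Thus $|A| \leq 4CNR^{-1/2}$. Since
$R \geq \exp(c_0\sqrt{\log N}/1600)$, the theorem holds with
$c=c_0/3200$.
\end{proof}

\begin{remark}
Suppose that, for some fixed $\sigma \in [1/2,1)$, no Dirichlet
$L$-function has a zero of real part greater than $\sigma$. The
explicit formula \cite[Chapter 19]{Dav} then gives
$\vartheta(x;m,b)=x/\phi(m)+O(N^\sigma\log^2N)$ for $x,m \leq N$ and
$(b,m)=1$. So (\ref{eqn.R}) and (\ref{eqn.pnt}) hold for large $N$ with
$d=1$, $\chi=0$, $\beta=1/2$ and $R=N^{(1-\sigma)/41}$. We used nothing
else about $R$ in showing that $|A| \ll NR^{-1/2}$, and so we recover a
power saving. This applies under the Generalized Riemann Hypothesis,
and the hypothesis with $\sigma=7/8$ is asserted unconditionally in the
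recent preprint \cite{OAI}. The proof of Theorem \ref{thm.main} makes
no use of that work.
\end{remark}

\end{document}
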